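\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\Rev{\textsc{Rev}}
\def\vm{\mathtt{v}}
\def\e{\mathrm{e}}
\def\diff{\,\mathrm{d}}
\def\Gb{\bar{\Gamma}}

\title{Mechanism Design for Competing Sellers:\\ Beyond Regularity and Beyond One Quarter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer with a private value can obtain the same good from either of two sellers. Alice commits to a menu of lotteries, Bob answers with a menu of his own, and the buyer visits them in the order he prefers. What fraction of a monopolist's revenue can Alice secure? Lucier and Saxena proved that she can secure $1/4$ if the value distribution is regular or has decreasing marginal revenue (DMR).

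We first remove the distributional assumption: Alice can secure $0.229$ for \emph{every} value distribution. We then show that $1/4$ is not the right answer in the original setting. She can secure $1/4+\varepsilon_0$ for all regular and all DMR distributions, where $\varepsilon_0>0$ is a small absolute constant, and $0.265$ under a monotone hazard rate. These guarantees hold against all of Bob's best responses. Finally, we give a two-point distribution on which she earns less than $0.275$. The best previous upper bound was about $0.35$.
\end{abstract}

\section{Introduction}

A seller who posts a price and then faces a rival with the same product will be undercut. She does better by rationing. If she sells only a \emph{chance} of receiving the good, her rival may prefer charging a high price to her disappointed customers over fighting her for the whole market. Lucier and Saxena~\cite{LS25} turned this idea into an approximation theorem: with one well-chosen lottery, the first mover earns a quarter of the monopoly revenue, provided that the value distribution is regular or DMR.

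Their theorem raises two questions. Does any constant guarantee survive for irregular distributions, such as a market made up of a few distinct segments? And can a richer menu beat one quarter? Both questions are difficult for the same reason. Once the distribution is irregular or the menu has several entries, the rival may profit from lotteries of his own, which change the order in which the buyer shops.

\paragraph{Model}
We work in the model of~\cite{LS25}. Alice and Bob each hold a copy of a good, and a buyer wants one copy. His value is drawn from a known distribution $D$. Alice commits to a mechanism, and Bob chooses his after seeing hers. The buyer approaches either seller, and may continue to the other if he leaves empty-handed. We write $\Rev(D)$ for the optimal revenue of a monopolist.

\paragraph{Results}
We say that Alice can \emph{guarantee} an amount if she has a mechanism to which Bob has a best response, and every best response leaves her that amount. Our first result places no condition on the shape of $D$.

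\begin{theorem}\label{thm:all-informal}
For every value distribution $D$, Alice can guarantee $0.229\cdot\Rev(D)$.
\end{theorem}

Our second result improves the constant in the main theorem of~\cite{LS25} on the entire class covered by that theorem. The improvement is explicit for distributions with a monotone hazard rate (MHR).

\begin{theorem}\label{thm:beat-informal}
There is an absolute constant $\varepsilon_0>0$ such that Alice can guarantee $(1/4+\varepsilon_0)\cdot\Rev(D)$ whenever $D$ is regular or DMR. If $D$ is MHR, she can guarantee $0.265\cdot\Rev(D)$.
\end{theorem}

Our proof gives a very small $\varepsilon_0$, which we have not computed. The point is that $1/4$, which is tight for single lotteries~\cite{LS25}, is not tight for general mechanisms. Our last result shows that the constant in Theorem~\ref{thm:all-informal} is within a factor of about $1.2$ of the best possible.

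\begin{theorem}\label{thm:upper-informal}
There is a two-point distribution $D$ on which Alice earns less than $0.275\cdot\Rev(D)$, whatever her mechanism and whichever best response Bob chooses.
\end{theorem}

The table below summarizes what is now known about Alice's worst-case share. We do not determine the exact share for any of the three classes.

\begin{center}
\begin{tabular}{lcc}
\hline
Distributions & Previous range~\cite{LS25,BGLS26} & New range\\
\hline
Arbitrary & $[0,\ \approx0.35]$ & $[\mathbf{0.229},\ \mathbf{0.275}]$\\
Regular or DMR & $[1/4,\ \approx0.35]$ & $[\boldsymbol{1/4+\varepsilon_0},\ \approx0.35]$\\
MHR & $[1/4,\ \approx0.35]$ & $[\mathbf{0.265},\ \approx0.35]$\\
\hline
\end{tabular}
\end{center}

As a by-product, Bob earns more than $0.06\cdot\Rev(D)$ at every Stackelberg equilibrium (Corollary~\ref{cor:bob}). A bound of this kind was asked for in~\cite{LS25}.

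\paragraph{Proof Techniques}
We cut Bob's menu into infinitesimal \emph{units} of probability, and bound what each unit earns by what it would earn under a high posted price. The buyer visits Bob first only for a lottery whose average price is at most Alice's. If Alice keeps her average price low, Jensen's inequality controls all such lotteries at once. For irregular distributions, she meets this constraint by placing some probability at the low end of an ironed interval, where it still earns revenue. She spreads the rest along an equal-revenue curve.

To beat $1/4$, Alice raises her average price beyond what this argument allows, so Bob can gain from the types who visit him first. We offset this gain with what he then loses on his remaining units. With a light tail this loss is automatic. With a heavy tail, Alice creates it through an expensive option that nobody buys on the equilibrium path. For the upper bound, Bob sells a cheap lottery to a large low-value segment while undercutting Alice on a small high-value segment.

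\subsection{Related Literature}

The closest work is that of Lucier and Saxena~\cite{LS25}. Besides the guarantee of $1/4$, they prove an upper bound of $1/\e$, and construct an equal-revenue menu that earns $1/\e$ when Bob may only post prices. We borrow their plan of steering Bob to a high posted price. Our menu in Section~\ref{sec:all} is a modification of their equal-revenue menu, and our use of Jensen's inequality plays the role of their reduction to ``bottom proper'' mechanisms.

Babaioff, Grofman, Lucier and Saxena~\cite{BGLS26} find Alice's optimal mechanisms when the buyer's values are publicly known, also for differentiated goods. For identical goods their optimum is slightly below $1/\e$ (roughly $0.35$, by our evaluation), and this is the best earlier upper bound that we know. They emphasize two phenomena that we also use: off-path options discipline Bob, and Alice must deter lotteries that draw the buyer to Bob first. Our buyer's value is private, so Bob can also screen, and different types shop in different orders.

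The idea that a seller can avoid a price war by limiting her own supply goes back at least to Gelman and Salop~\cite{GS83}. Competition among mechanism designers with many buyers was studied by McAfee~\cite{McA93}. See~\cite{LS25} for a broader survey.

\subsection{Roadmap}

Section~\ref{sec:prelim} sets up the model and describes the buyer's behavior. Sections~\ref{sec:all}, \ref{sec:beat} and~\ref{sec:upper} prove Theorems~\ref{thm:all-informal}, \ref{thm:beat-informal} and~\ref{thm:upper-informal}, and can be read independently. Section~\ref{sec:conclusion} lists open problems.

\section{Model and Preliminaries}\label{sec:prelim}

Let $S(v)$ be the probability that the buyer's value is at least $v$, and let $\Gamma(v)=vS(v)$ be the revenue curve. Atoms are allowed. As in~\cite{LS25}, we assume that $\Gamma$ attains its maximum, which equals $\Rev(D)$~\cite{Mye81}. We take this maximum to be positive and write $\vm$ for the smallest maximizer.

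Neither incentives nor revenue ratios change if we rescale the currency, or multiply all probabilities by a constant. We therefore let $D$ be a finite measure and \emph{always normalize $\Rev(D)=1$}, so that $S(v)\le1/v$. We remain free to choose the unit of price.

\paragraph{Mechanisms.}
By the taxation principle~\cite[Observation 2.1]{LS25}, every mechanism is equivalent to a pricing function, which gives the price of each allocation probability. This function vanishes at $0$, is continuous, convex and non-decreasing on some interval $[0,\bar x]\subseteq[0,1]$, and is infinite beyond it. We write $A$ and $B$ for the pricing functions of Alice and Bob.

\paragraph{Equilibrium.}
The buyer picks an order and a probability to request from each seller. He reaches the second seller only if the first lottery fails. A buyer of type $v$ maximizes utility or, equivalently, minimizes his \emph{cost}: his expected payment plus $v$ times the probability that he does not get the good. Following~\cite{LS25}, ties favor a larger expected allocation from Bob, and then from Alice.

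\begin{definition}
Alice can \emph{guarantee} $\rho$ if she has a mechanism against which some posted price is a best response for Bob, and every best response gives her revenue at least $\rho$.
\end{definition}

In that case she earns at least $\rho$ at every Stackelberg equilibrium.

\paragraph{Units.}
We think of Bob as selling \emph{units} $\xi\in(0,1]$ in order. The \emph{price} $\tau(\xi)$ of unit $\xi$ is the left derivative of $B$ at $\xi$. It is $\infty$ if the unit is not offered, and we put $S(\infty)=\Gamma(\infty)=0$. The \emph{average price} $m(x)=B(x)/x\le\tau(x)$ is non-decreasing. Define
\[
X(c)=\max\{x\in[0,1]:B(x)\le cx\}.
\]
All units beyond $X(c)$ have price above $c$. If any of them is offered, then $B(X(c))=cX(c)$.

We describe Alice's mechanism by the distribution $\nu$ of the prices of her units, a measure on $[0,\infty)$ of total mass at most $1$. For example, a single lottery with probability $z$ and price $p$ is a mass $z$ at $p$. We write $\bar p$ for the mean price under $\nu$ (zero if $\nu=0$), and set
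\[
u(v)=\max_y\,(yv-A(y))=\int(v-c)_+\diff\nu(c),\qquad a(v)=v-u(v),\qquad \sigma(c)=1-\nu([0,c)).
\]
Thus $a(v)$ is the cost of type $v$ when he faces Alice alone. The function $a$ is concave and non-decreasing, has left derivative $\sigma$, and satisfies $0\le a(v)\le v$. If type $v$ requests $x$ from Bob and acts optimally with Alice, his cost is
\begin{equation}\label{eq:cost}
B(x)+(1-x)a(v)\ \text{ if Bob is first},\qquad a\big(B(x)+(1-x)v\big)\ \text{ if Alice is first}.
\end{equation}

\begin{lemma}\label{lem:buyer}
Suppose that type $v$ reaches Bob with positive probability and requests $x>0$. Let $w=B(x)+(1-x)v$.
\begin{enumerate}
\item[(a)] Every unit $\xi\le x$ has price at most $v$. In particular, $m(x)\le w\le v$.
\item[(b)] If he visits Alice first, he reaches Bob with probability at most $\sigma(w)\le\sigma(m(x))$.
\item[(c)] If he visits Bob first, then $\tau(\xi)\le a(v)$ for $\xi\le x$ and $\tau(\xi)\ge a(v)$ for $\xi>x$. Moreover, $u(w)\le(1-x)u(v)$ and $m(x)\le\bar p$.
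\end{enumerate}
\end{lemma}
\begin{proof}
The request $x$ minimizes $B(x)+(1-x)v$ if Alice is first, and $B(x)+(1-x)a(v)$ if Bob is first. This gives (a) and the first part of (c). In (b), losing Alice's lottery costs the buyer $w$, so he buys all her units priced below $w$. In (c), the first cost in~\eqref{eq:cost} is at most the second, which rearranges to $u(w)\le(1-x)u(v)$. Finally, suppose that $m(x)>\bar p$. Then $y=\nu([0,v])$ is positive and attains $u(v)$. As $A(y)\le y\bar p$, we get the contradiction
\[
u(w)\ge yw-A(y)=(1-x)u(v)+x\big(y\,m(x)-A(y)\big)>(1-x)u(v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:path}
(a) Posting a price $c$ earns Bob at least $\sigma(c)\Gamma(c)$. (b) If $q\ge\bar p$ and all of Bob's units have price above $q$, then Alice earns at least $\int_{[0,q]}\Gamma\diff\nu$.
\end{lemma}
\begin{proof}
(a) For $v\ge c$, the least cost in~\eqref{eq:cost} is $a(c)$. It is attained by buying Alice's units priced below $c$ and then paying Bob's price. By the tie-breaking rule, type $v$ buys from Bob with probability at least $\sigma(c)$. (b) By Lemma~\ref{lem:buyer}(c), nobody buys from Bob first. Each type $v$ therefore treats Alice as a buyer of value $w$ would, where $w=v$ or $w>q$. So he buys all her units priced at most $\min(v,q)$.
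\end{proof}

To bound Bob's revenue, we will assign each type \emph{charges} on Bob's units that add up to at least his expected payment to Bob. By Lemma~\ref{lem:buyer}(a), if unit $\xi$ is charged $h\ge0$ by the types who request it, then its expected charge is at most $h\,S(\tau(\xi))$.

\section{Arbitrary Distributions}\label{sec:all}

\begin{theorem}[Formal version of Theorem~\ref{thm:all-informal}]\label{thm:all}
For every $D$ there is a $\gamma\in[0,1/2]$ such that, for every $r\in(0,1)$, Alice can guarantee any amount smaller than
\[
H(\gamma,r)=(1-\gamma)\Big(r(1-r)+\gamma\big(1-r\e^{1-r}\big)\Big).
\]
In particular, she can guarantee $0.229$.
\end{theorem}

The proof rests on a sufficient condition for Bob to stay out of Alice's way. The only information it needs about $D$ is a line that lies above the revenue curve.

\begin{definition}\label{def:safe}
Let $\gamma\in[0,1)$ and $r\in(0,1)$, and put $\ell(v)=\gamma+(1-\gamma)v$ and $R=\ell(r)$. A mechanism $\nu$ is \emph{$(\gamma,r)$-safe} if it is supported on $[0,1]$, has total mass $1-R$ and mean price $r$, and satisfies $\sigma(c)\le\gamma+(R-\gamma)/c$ for all $c\in(r,1]$.
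\end{definition}

\begin{lemma}[Key Lemma]\label{lem:key}
Suppose that $\Gamma(v)<\ell(v)$ for all $v>0$ and that Alice's mechanism is $(\gamma,r)$-safe. Then posting $\vm$ is a best response for Bob, and in every best response all units have price above $1$.
\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Consider the least concave majorant of $\Gamma$ on $[0,\vm]$, and let $\ell$ be a supporting line at the point where it equals $1/2$. This line has positive slope and lies above $\Gamma$ on all of $[0,\infty)$. As $\Gamma$ is upper semicontinuous, $\ell$ touches $\Gamma$ at points $p_1\le p_2$ with $\ell(p_1)\le1/2\le\ell(p_2)$. Choose the unit of price so that $\ell(1)=1$. Then $\ell(v)=\gamma+(1-\gamma)v$ with $0\le\gamma<1/2$, and $p_2\le1$. Fix $r$, let $R=\ell(r)$, and note that
\begin{equation}\label{eq:H}
H(\gamma,r)=R(1-R)-\gamma(R-\gamma)\big(\e^{1-r}-2+r\big)\le R(1-R).
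\end{equation}

It suffices to find a safe $\nu$ with $\int\Gamma\diff\nu\ge H(\gamma,r)$. Indeed, let Alice multiply all prices in $\nu$ by some $\kappa<1$. Taking $\kappa$ as the new unit of price, the revenue curve becomes $\Gamma(\kappa v)<\ell(v)$. By Lemmas~\ref{lem:key} and~\ref{lem:path}(b), she guarantees $\int\Gamma(\kappa c)\diff\nu(c)\ge\kappa\int\Gamma\diff\nu$.

If $r\notin[p_1,p_2]$, let $r'\in(0,1)$ be the nearer endpoint and let $R'=\ell(r')=\Gamma(r')$. A mass $1-R'$ at $r'$ is $(\gamma,r')$-safe. As $R'$ lies between $R$ and $1/2$, it has $\int\Gamma\diff\nu=R'(1-R')\ge R(1-R)$, and we are done. So assume that $p_1\le r\le p_2$.

\medskip\noindent\textbf{Step 1: The mechanism.}
Start from the density $(R-\gamma)/c^2$ on $[r,1]$. It has mass $1-R$ and meets the bound on $\sigma$ in Definition~\ref{def:safe} with equality. Given $c_0\in[r,1]$, move all mass below $c_0$ to $p_1$, and then move all mass above $p_2$ to $p_2$. Mass only moves down, so the bound on $\sigma$ is preserved. The mean price is continuous in $c_0$, is at least $r$ for $c_0=r$, and equals $p_1\le r$ for $c_0=1$. Choose $c_0$ so that it equals $r$. The resulting $\nu$ is $(\gamma,r)$-safe.

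\medskip\noindent\textbf{Step 2: Its revenue.}
We have $\int\ell\diff\nu=R(1-R)$, so it remains to bound $\int(\ell-\Gamma)\diff\nu$. The integrand vanishes at $p_1$ and $p_2$, so we may assume that $k=\ln(p_2/c_0)>0$. The first moment of $\nu$ equals $r(1-R)=(R-\gamma)(1-r)$, and the part of $\nu$ on $[c_0,p_2]$ contributes $(R-\gamma)(k+1-p_2)$ to it. Hence $k+r\le p_2\le1$. For $c\le p_2$ we have $\Gamma(c)\ge cS(p_2)=c\,\ell(p_2)/p_2$, and so $\ell(c)-\Gamma(c)\le\gamma(1-c/p_2)$. Therefore
\[
\int(\ell-\Gamma)\diff\nu\le\gamma(R-\gamma)\int_{c_0}^{p_2}\Big(1-\frac c{p_2}\Big)\frac{\diff c}{c^2}
=\gamma(R-\gamma)\frac{\e^k-1-k}{p_2}\le\gamma(R-\gamma)\frac{\e^k-1-k}{k+r}.
\]
The last fraction is the product of the increasing functions $(\e^k-1-k)/k$ and $k/(k+r)$. It is thus at most its value at $k=1-r$, which is $\e^{1-r}-2+r$. By~\eqref{eq:H}, $\int\Gamma\diff\nu\ge H(\gamma,r)$.

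\medskip\noindent\textbf{Step 3: The constant.}
For fixed $r$, the function $H$ is a concave quadratic in $\gamma$, so on an interval it is smallest at an endpoint. The following values, rounded down, all exceed $0.229$.
\[
\begin{array}{c|cccc}
\text{range of }\gamma&[0,\,0.25]&[0.25,\,0.31]&[0.31,\,0.4]&[0.4,\,0.5]\\\hline
r&0.4&0.3&0.2&0.1\\
H\text{ at the left end}&0.24000&0.23172&0.22909&0.23496\\
H\text{ at the right end}&0.23084&0.22957&0.22917&0.23350
\end{array}
\]
This completes the proof.
\end{proof}

\subsection{Best-Responding to a Safe Mechanism: Lemma~\ref{lem:key}}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Posting $\vm$ earns Bob at least $R$ by Lemma~\ref{lem:path}(a). Fix any $B$ and define
\[
\Phi(x)=\begin{cases}
B(x),&\text{if }x\le X(r),\\
\gamma B(x)+(R-\gamma)x,&\text{if }X(r)<x\le X(1),\\
R\,B(x),&\text{if }x>X(1).
\end{cases}
\]
A type who requests $x$ pays Bob at most $\Phi(x)$ in expectation. This is trivial for $x\le X(r)$. For larger $x$, Lemma~\ref{lem:buyer} shows that he visits Alice first and pays at most $\sigma(m(x))B(x)$, which is at most $\Phi(x)$ by safety. As $R-\gamma=(1-\gamma)r$, the function $\Phi$ is continuous wherever $B$ is finite. We may thus charge each requested unit $\Phi'(\xi)\ge0$. Consider the three ranges in turn.
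\begin{itemize}
\item \textbf{When $\xi\le X(r)$:} The expected charge is at most $\Gamma(\tau)\le\ell(\tau)$. These units have average price at most $r$, so their average expected charge is at most $R$. It is in fact smaller, because either all their prices are $0$, or $\Gamma(\tau)<\ell(\tau)$ on a set of positive measure.
\item \textbf{When $X(r)<\xi\le X(1)$:} Here $\tau>r$, and the expected charge is at most $\big(\gamma+\frac{R-\gamma}{\tau}\big)\Gamma(\tau)$. If $\tau>1$, this is less than $R$. If $\tau\le1$, it is less than $\big(\gamma+\frac{R-\gamma}{\tau}\big)\ell(\tau)$. The latter function is convex in $\tau$ and equals $R$ at both $\tau=r$ and $\tau=1$, so it is at most $R$.
\item \textbf{When $\xi>X(1)$:} The expected charge is at most $R\,\Gamma(\tau)\le R$.
\end{itemize}
So Bob earns at most $R$, and strictly less unless $X(1)=0$.
\end{proof}

\subsection{Bob's Revenue at Equilibrium}

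\begin{corollary}\label{cor:bob}
For every $D$, Bob earns more than $0.06$ at every Stackelberg equilibrium.
\end{corollary}
\begin{proof}
Let $\beta$ be Bob's revenue and suppose that $\beta\le0.06$. If Alice's unit $y$ has price $c$, then $\sigma(c)\ge1-y$, and Lemma~\ref{lem:path}(a) gives $\Gamma(c)\le0.06/(1-y)$. This unit earns her at most $\Gamma(c)$. So she earns at most $\int_0^1\min\big(1,\frac{0.06}{1-y}\big)\diff y=0.06\,(1-\ln0.06)<0.229$, contradicting Theorem~\ref{thm:all}.
\end{proof}

\section{Beyond One Quarter}\label{sec:beat}

Recall that $D$ is MHR if $\ln S$ is concave. If $D$ has a density $f$, let $\varphi(v)=v-S(v)/f(v)$. Then $D$ is regular if $\varphi$ is non-decreasing, and DMR if $f\varphi$ is non-decreasing.

\begin{theorem}[Formal version of Theorem~\ref{thm:beat-informal}]\label{thm:beat}
(a) If $D$ is MHR, Alice can guarantee $0.265$. (b) There is an absolute constant $\varepsilon_0>0$ such that Alice can guarantee $1/4+\varepsilon_0$ whenever $\Gamma$ is concave on $[0,\vm]$.
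\end{theorem}

The hypothesis of (b) covers both classes considered in~\cite{LS25}. Below the support, $\Gamma'$ takes its largest possible value $S(0)$. On the support,
\[
\Gamma'=-f\varphi=S\cdot\frac{-\varphi}{v-\varphi}.
\]
The middle expression is non-increasing for DMR distributions. For regular distributions $\varphi\le0$ below $\vm$, so there the last expression is a product of two non-negative, non-increasing functions.

In both parts, Alice takes a single lottery and moves a little of its mass to a higher price $q$. The next lemma limits how much Bob can exploit this.

\begin{lemma}\label{lem:excess}
Suppose that $\nu$ has mass $z$ at $p$, mass $\delta$ at $q>p$, and no other mass below $v$. If type $v$ visits Bob first and requests $x$, then
\[
z\big(B(x)-px\big)\le\delta\min\big\{(1-x)(v-q)_+,\ x(q-p)\big\}.
\]
\end{lemma}
\begin{proof}
We may assume that $d=B(x)-px>0$, so that $v\ge w>p$ in the notation of Lemma~\ref{lem:buyer}. As $w-p=d+(1-x)(v-p)$, the inequality $u(w)\le(1-x)u(v)$ reads
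\[
zd\le\delta\big((1-x)(v-q)_+-(w-q)_+\big).
\]
This gives the first bound and shows that $v>q$. The second bound follows from $w-q\ge(1-x)(v-q)-x(q-p)$.
\end{proof}

\subsection{Monotone Hazard Rate: Theorem~\ref{thm:beat}(a)}

Choose the unit of price so that $\vm=1$, and hence $S(1)=1$. The concave function $\ln S$ lies below $-\ln v$ and touches it at $1$, so $S(v)\le\e^{1-v}$ for all $v$. Pick $p<q<1$ with $\Gamma(p)=0.499$ and $\Gamma(q)=3/4$. \emph{Alice puts mass $7/16$ at $p$ and mass $1/16$ at $q$.} Thus $\bar p=p+(q-p)/8$, and Bob can earn $1/2$ by posting $1$. We will show that he earns at most $1/2$, and strictly less unless all his units have price above $q$. By Lemma~\ref{lem:path}(b), Alice then guarantees $\frac7{16}\cdot0.499+\frac3{64}>0.265$.

\medskip\noindent\textbf{Step 1: Estimates.}
From $1\le S(q)\le\e^{1-q}$ we get $0.41<q\le3/4$, and so $\e^{1-q}<1.81$. Let $\rho=q/p$. By concavity of $\ln S$,
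\[
\ln\frac{0.499\rho}{0.75}=\ln\frac{S(p)}{S(q)}\le\frac{q-p}{1-q}\ln\frac{0.75}{q}\le0.42\Big(1-\frac1\rho\Big),
\]
where we used $\ln\frac{0.75}q\le\ln\frac{0.75}{0.42}+\frac{0.42}q-1\le0.42\,\frac{1-q}q$. The left side minus the right side is increasing for $\rho\ge1$ and positive at $1.82$. Hence $\rho<1.82$.

Define the increasing convex function $G(c)=\max\{c/2,\ 5c/16+q/4\}$. It satisfies $c\,\sigma(c)\le G(c)$ for $c>p$. We also have
\begin{equation}\label{eq:G}
G(c)S(c)<0.47\ \text{ for }p\le c\le q,\qquad G(c)S(c)\le1/2\ \text{ for }c\ge q.
\end{equation}
Indeed, on $[p,q]$ we have $GS\le\frac5{16}\cdot\frac34+\frac\rho8$, as the log-concave function $\Gamma$ increases on $[0,1]$. On $[q,4q/3]$ we have $GS\le\frac{2q}3S(q)=\frac12$. Beyond $4q/3\le1$ we have $G(c)=c/2$. Finally, $\rho<1.82$ gives
\[
g:=p-G(\bar p)=\frac{93p-37q}{128}\ge0.2\,p\ge1.81\,(\bar p-p).
\]

\medskip\noindent\textbf{Step 2: Charges.}
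Fix $B$ and let $x_0=X(p)$. Let $x_1$ be the supremum of $x_0$ and the requests of all types who visit Bob first, so that $B(x_1)\le\bar p\,x_1$. Put $s=1-x_1$ and $\phi(v)=(v-q)_+/7$, and let $k=x_1/s$ if $s>0$. Every requested unit in $(0,x_0]$ is charged its price, and every requested unit in $(x_0,x_1]$ is charged $p$. This covers all requests $x\le x_0$. For $x>x_0$ these charges total $p\min(x,x_1)$, and we add the following.
\begin{itemize}
\item \textbf{When Bob is first:} By Lemma~\ref{lem:excess},
\[
B(x)-px\le\min\{s\phi(v),\,x_1(\bar p-p)\}+(x_1-x)\phi(v).
\]
We charge the first term as a lump sum, and we charge $\phi(v)$ to each unit in $(x,x_1]$.
\item \textbf{When Alice is first:} The expected payment is at most $xG(m(x))$. If $x\le x_1$, this is at most $px$. Otherwise, by convexity, it is at most
\[
x_1G(\bar p)+\int_{x_1}^xG(\tau)\diff\xi\le px_1+\int_{x_1}^x\big(G(\tau)-gk\big)\diff\xi,
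\]
and we charge $(G(\tau)-gk)_+$ to each unit in $(x_1,x]$.
\end{itemize}

\medskip\noindent\textbf{Step 3: Adding up.}
The function $\Gamma$ is concave on $[0,1]$, since there $\Gamma'=S\cdot(1+v(\ln S)')$ is a product of non-negative, non-increasing functions. So $\Gamma(\min(v,1))$ is a concave non-decreasing majorant of $\Gamma$. By Jensen's inequality, the units in $(0,x_0]$ have average expected charge at most $\Gamma(p)=0.499$.

A unit in $(x_0,x_1]$ is charged only by types above $p$. If none of them charges more than $p$, its expected charge is at most $0.499$. Otherwise some type $v>q+7p$ visits Bob first and declines it, so its price is $\tau\ge a(v)\ge p+(v-p)/2>4.5p$. Its expected charge is then at most $pS(\tau)+\frac17\int_q^\infty S\le\frac29+\frac{1.81}7<0.499$. If $s=0$, we are done.

A unit beyond $x_1$ has expected charge at most $(G(\tau)-gk)_+S(\tau)\le\frac12\e^{-2gk}$. For $\tau\le1$ this holds because the left side is at most $(\frac12-gk)_+$, by~\eqref{eq:G} and $S(\tau)\ge1$. For $\tau>1$ it holds because the left side is at most $\frac12(\tau-2gk)_+\e^{1-\tau}$. With $C=1.81/7$, the expected lump sum is
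\[
\frac s7\int_q^{q+7k(\bar p-p)}S(v)\diff v\le sC\big(1-\e^{-gk/C}\big)\le\frac s2\big(1-\e^{-2gk}\big),
\]
since the middle expression is non-decreasing in $C$. In total, Bob earns at most $0.499x_1+s/2$. To earn $1/2$ he needs $x_1=0$, and then by~\eqref{eq:G} all his units must have price above $q$. \qed

\subsection{Special Case of Theorem~\ref{thm:beat}(b): Flat Revenue Curves}

We turn to part (b). Let $N$ be a large absolute constant. Asymptotic notation refers to $N\to\infty$ and is uniform in $D$ and $B$. The function $\Gb(v)=\Gamma(\min(v,\vm))$ is a continuous, concave, non-decreasing majorant of $\Gamma$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\int_I\Gamma(\tau(\xi))\diff\xi\le|I|\,\Gb(c)\quad\text{if the units in $I$ have average price at most $c$.}
\end{equation}
Let $b=1/2+N^{-0.9}$, and choose the unit of price so that $\Gb(1)=b$.

In this subsection we assume that $\Gb(N)<0.6$. Let $p<1$ satisfy $\Gamma(p)=1/2$, and let $\beta=1/2+21/N$. \emph{Alice puts mass $0.99-\beta$ at $p$ and mass $0.01$ at $10$.} Bob can earn $\beta$ by posting $\vm$.

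Fix any $B$ and let $x=X(10)$. By~\eqref{eq:jensen}, the units up to $X(p)$ earn at most $1/2$ on average. The units beyond $x$ are bought only by types who visit Alice first and reach Bob with probability at most $\beta$, so each earns at most $\beta$. Among the units in $(X(p),x]$, those with price above $N/2$ have measure at most $20x/N$, and each earns at most $1$.

Consider a unit in $(X(p),x]$ with price $\tau\le N/2$. A type who requests it after visiting Alice reaches Bob with probability at most $0.52$. By Lemmas~\ref{lem:buyer}(c) and~\ref{lem:excess}, a type who requests it before visiting Alice has value at least $v^*=\max\{10,a^{-1}(\tau)\}$. We have $\tau\le v^*\le N$ because $v/2\le a(v)\le v$. We also have $\tau\le a(v^*)\le0.5+0.52v^*\le0.57v^*$. So the unit earns at most
\[
\tau\big(0.52\,S(\tau)+0.48\,S(v^*)\big)\le0.6\,(0.52+0.48\cdot0.57)<1/2.
\]

In total, Bob earns at most $x/2+20x/N+\beta(1-x)=\beta-x/N$. Thus posting $\vm$ is a best response, and every best response has $x=0$. By Lemma~\ref{lem:path}(b), Alice guarantees
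\[
(0.99-\beta)/2+0.01\,b=1/4+0.01N^{-0.9}-10.5/N=1/4+\Omega(N^{-0.9}).
\]

\subsection{Completing the Proof of Theorem~\ref{thm:beat}(b)}

Now assume that $\Gb(N)\ge0.6$, and let $\eta=N^{-1.7}$. We call $D$ \emph{rising} if $\Gb(1.5N)<1-\eta$, and \emph{saturated} otherwise. Set the parameters as follows.
\[
\begin{array}{l|ccccc}
&q&\delta&K&\epsilon&\zeta\\\hline
\text{rising}&N&\eta/4&\infty&0&N^{-1.8}\\
\text{saturated}&\Gb^{-1}(0.6)&N^{-1.5}&3N&1/(150N)&N^{-1.6}
\end{array}
\]
Let $\beta=b+\zeta$ and $R=\beta/\Gb(K)$, where $\Gb(\infty)=1$. \emph{Alice puts mass $z=1-R-\delta$ at $1$, mass $\delta$ at $q$, and mass $\epsilon$ at $K$.} The mass at $K$ is the off-path option. For large $N$, in both cases,
\[
\bar p\le1.05<0.6/b\le q\le N,\qquad\delta q=o(1),\qquad R+\delta\le0.51,\qquad\tfrac12\le R-\epsilon\le\beta-\tfrac\epsilon2.
\]
Bob can earn $\beta$ by posting $\min(K,\vm)$.

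\begin{lemma}\label{lem:three}
Against this mechanism Bob earns at most $\beta$, and strictly less unless all his units have price above $q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:beat}(b) assuming Lemma~\ref{lem:three}]
We have $R=b+O(\zeta)$ and $N^{-1.8}\le\zeta=o(\delta)$. By Lemma~\ref{lem:path}(b), Alice guarantees
\[
zb+0.6\,\delta=b(1-b)-O(\zeta)+(0.6-b)\delta=1/4+(0.1-o(1))\,\delta.
\]
Together with the flat case, this gives $1/4+\Omega(N^{-1.7})$ for every $D$ under consideration. It remains to fix a sufficiently large $N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Fix $B$. We cut the units at points $x_0\le x_1\le x_2\le x_3\le x_4$. Let $x_0=X(1)$, $x_2=X(1.05)$ and $x_4=X(K)$, where $X(\infty)=1$. Let $x_1$ be the supremum of $x_0$ and the requests of the types $v\le N$ who visit Bob first. Let $x_3$ be the largest $x\ge x_2$ with $B(x)-B(x_2)\le1.5q(x-x_2)$. If $x_3=0$, all units have price above $1.5q$. It therefore suffices to show that Bob earns at most $\beta-\zeta x_3/2$.

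\medskip\noindent\textbf{Step 1: Charges.}
A type who visits Bob first requests at most $x_2$, and is charged the price of each requested unit. A type who visits Alice first is charged as follows for each requested unit.
\[
\begin{array}{c|ccccc}
\text{unit in}&(0,x_0]&(x_0,x_2]&(x_2,x_3]&(x_3,x_4]&(x_4,1]\\\hline
\text{charge}&\tau&0.6&(R+\delta)\tau&(R-\epsilon x_2)\tau&(R-\epsilon)\tau
\end{array}
\]
We check that this covers his payment. Let $x$ be his request and let $w$ be as in Lemma~\ref{lem:buyer}. The case $x\le x_0$ is clear, so let $x>x_0$. Then $B(x_0)=x_0$, and he reaches Bob with probability at most $\sigma(w)\le R+\delta$. For the units up to $\min(x,x_2)$, he pays on average at most $0.51\cdot1.05<0.54$ and is charged on average at least $0.6$. This settles the case $x\le x_3$.

If $x>x_3$, we have a surplus of $0.06x_2$, and must still cover $\sigma(w)P$, where $P=B(x)-B(x_2)>1.5q(x-x_2)$. If $w>K$, then $\sigma(w)=R-\epsilon$ and we are done. If $w\le K$, then $x\le x_4$ and $\epsilon P\le\epsilon w\le0.02$, so the charges beyond $x_2$ total at least $RP-0.02x_2$. This is enough when $w>q$. When $w\le q$, we have $P\le qx\le qx_2+2P/3$. The missing amount is then $\delta P\le3\delta qx_2=o(1)\,x_2$, which the surplus also covers.

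\medskip\noindent\textbf{Step 2: The units in $(0,x_1]$.}
Let $s=1-x_1$. We claim that the total expected charge of these units is at most
\begin{equation}\label{eq:first}
bx_1+\tfrac\epsilon2x_1s+O(N^{-2})\,x_1.
\end{equation}
The units in $(0,x_0]$ contribute at most $bx_0$ by~\eqref{eq:jensen}, so assume that $x_1>x_0$. By Lemma~\ref{lem:excess}, this can happen only in the saturated case. Bound the charge of a unit in $(x_0,x_1]$ by $1$, plus an extra $\tau-1$ if Bob is first. The first part has expectation at most $S(\tau)\le S(1)=b$.

Let $d(v)$ be the total extra charge of type $v$. Then $d(v)\le d_1:=B(x_1)-x_1$, and $d(v)=0$ for $v\le q$ by Lemma~\ref{lem:excess}. The same lemma and the continuity of $B$ give
\[
zd_1\le\delta\min\{s(N-q),\,qx_1\}.
\]
In particular, $zd(v)\le\delta s(v-q)$ for $v>N$. Suppose instead that $q<v\le N$, and that type $v$ visits Bob first and requests $x\in(x_0,x_1]$. The units in $(x,x_1]$ have price at least $a(v)\ge1+(v-1)/2$, so $(x_1-x)(v-1)\le2d_1$. Lemma~\ref{lem:excess} now gives $zd(v)\le\delta s(v-q)+2\delta d_1$. Altogether, for all $v>q$,
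\[
d(v)\le\frac\delta z\min\{s(v-q),\,qx_1\}+\frac{2\delta^2}{z^2}\,qx_1.
\]
The minimum vanishes if $s=0$. Otherwise, as $S(v)\le1/v$, its expectation over $v>q$ is
\[
\int_0^{qx_1}S(q+t/s)\diff t\le s\ln(1/s)\le(1-s)\sqrt s=x_1\sqrt s.
\]
So the expected extra charge is at most $3\delta x_1\sqrt s+O(\delta^2)x_1$. Now~\eqref{eq:first} follows from $3\delta\sqrt s\le\frac\epsilon2s+\frac{9\delta^2}{2\epsilon}$ and $\delta^2/\epsilon=O(N^{-2})$.

\medskip\noindent\textbf{Step 3: The units in $(x_1,x_2]$.}
A type who visits Bob first and requests such a unit has value at least $v^*=\max\{N,a^{-1}(\tau)\}$. The expected charge is thus at most $0.6\,S(\tau)+\tau/v^*$. If $\tau\le N/8$, this is at most $0.6b+1/8<0.44$. If $\tau>N/8$, it is at most $\beta+6/N$, because $\tau\le a(v^*)\le\bar p+(R-\epsilon)v^*$. Units of the second kind have measure at most $8B(x_2)/N\le8.4x_2/N$. Hence the total is at most
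\[
(\beta-1/N)(x_2-x_1)+O(N^{-2})\,x_2.
\]

\medskip\noindent\textbf{Step 4: The units in $(x_2,x_3]$.}
By~\eqref{eq:jensen}, their average expected charge is at most $(R+\delta)\Gb(1.5q)$. In the rising case this is at most $(\beta+\eta/4)(1-\eta)\le\beta-\eta/4$. In the saturated case it is at most $0.51\cdot0.9<0.46$. In both cases it is at most $\beta-\zeta-\epsilon/2$.

\medskip\noindent\textbf{Step 5: The units in $(x_3,1]$.}
We claim that their total expected charge is at most
\[
(\beta-\tfrac\epsilon2x_2)(1-x_3)+o(\zeta)\,x_3.
\]
In the rising case each contributes at most $R=\beta$, as required. In the saturated case, each unit beyond $x_4$ contributes at most $R-\epsilon\le\beta-\epsilon/2$. For the others, let $\lambda$ be the right derivative of $\Gb$ at $K$. Since $\Gb(K/2)\ge1-\eta$, concavity gives $0\le\lambda\le2\eta/K$. Using $B(x_4)\le Kx_4$,
\[
\int_{x_3}^{x_4}\Gamma(\tau)\diff\xi\le\int_{x_3}^{x_4}\big(\Gb(K)+\lambda(\tau-K)\big)\diff\xi\le\Gb(K)(x_4-x_3)+2\eta x_3.
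\]
Multiplying by $R-\epsilon x_2$ proves the claim, as $\eta=o(\zeta)$ in this case.

\medskip
We now add up Steps 2--5, using $b=\beta-\zeta$, $1/N\ge\zeta+\epsilon/2$ and $N^{-2}=o(\zeta)$. Compared with $\beta$ per unit, the units in $(0,x_3]$ fall short by $\zeta$, and the units in $(x_1,1]$ fall short by a further $\epsilon x_1/2$. The latter shortfall cancels the term $\frac\epsilon2x_1s$ in~\eqref{eq:first}. The remaining error terms total $o(\zeta)x_3$. So Bob earns at most $\beta-\zeta x_3/2$.
\end{proof}

\section{An Upper Bound with Two Buyer Types}\label{sec:upper}

\begin{theorem}[Formal version of Theorem~\ref{thm:upper-informal}]
Let $\gamma=0.387$ and $\theta=10^{-4}$. Let $D$ have weight $\gamma/\theta$ at the value $\theta$ and weight $1$ at the value $1$, so that $\Rev(D)=1$. For every mechanism of Alice and every best response of Bob, Alice earns less than $0.275$.
\end{theorem}

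\begin{proof}
Let $\beta$ be Bob's revenue. Put $\alpha=a(1)$, $\alpha_0=a(\theta)/\theta$ and $\sigma_0=1-\nu([0,\theta])$. Let $\mu\in[0,1]$ solve $\mu+\mu\ln(1/\mu)=\alpha_0$, and let $\pi=\gamma\mu$. We bound the sellers' joint revenue from above and $\beta$ from below.

\medskip\noindent\textbf{Step 1: The joint revenue.}
Let $x$ be the low type's request from Bob, with $x=0$ if he never reaches Bob. Then $B(x)\le\theta$. He never buys a unit of Alice priced above $\theta$, so he ends without the good with probability at least $(1-x)\sigma_0$. His cost is at most $a(\theta)$, so he pays at most $\theta(\alpha_0-(1-x)\sigma_0)$ in total. The high type could request $x$ from Bob first, so he pays at most $\theta+(1-x)\alpha$. Hence Alice earns at most
\begin{equation}\label{eq:joint}
\gamma\alpha_0+(\alpha-\gamma\sigma_0)_++\theta-\beta.
\end{equation}

Bob's deviations below are finite menus. Both costs in~\eqref{eq:cost} are concave in the pair (probability, price), so we need only compare the listed options.

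\medskip\noindent\textbf{Step 2: A lottery for the low type.}
Let $0<\lambda<1$ and $0<\mu'<\mu$. We claim that there is a lottery of probability $\lambda$ that the low type strictly prefers to ignoring Bob, and for which he pays at least $\theta\lambda\mu'$ in expectation. Suppose that it costs $\theta\lambda t$ with $t<1$, and let $w_t=\theta(\lambda t+1-\lambda)$. The low type's cost is $\theta(\lambda t+(1-\lambda)\alpha_0)$ if Bob is first, and $a(w_t)\le a(\theta)$ if Alice is first. If the former is strictly smaller at $t=\mu'$, take $t=\mu'$. Otherwise,
\[
\int_{\mu'}^1a'(w_t)\diff t=\frac{a(\theta)-a(w_{\mu'})}{\theta\lambda}\ge\alpha_0-\mu'>\mu'\ln(1/\mu').
\]
So there is a $t\in(\mu',1)$ such that $a$ is differentiable at $w_t$ and $t\,a'(w_t)>\mu'$. For this $t$ we have $a(w_t)<a(\theta)$, and the low type pays $\theta\lambda t$ or $\theta\lambda t\,a'(w_t)$, depending on his order. This proves the claim. Letting $\lambda\to1$ and $\mu'\to\mu$ gives $\beta\ge\pi$.

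\medskip\noindent\textbf{Step 3: Adding a sure sale for the high type.}
Let $w\in(\theta,1)$ be a point where $a$ is differentiable and $a(w)<\alpha$. Let $0<\lambda<1-a(w)/\alpha$. Bob offers the lottery of Step 2 (omitted if $\mu=0$), together with the good itself at price $w$. The new option costs the low type at least $a(\theta)$, so his behavior is unchanged. It lets the high type achieve cost $a(w)$. Every other option costs the high type at least $(1-\lambda)\alpha>a(w)$, since $a(1-\lambda)\ge(1-\lambda)\alpha$ by concavity. So he takes the new option and pays at least $wa'(w)$. Taking limits in $\lambda$ and $\mu'$,
\begin{equation}\label{eq:ode}
wa'(w)\le\beta-\pi\big(1-a(w)/\alpha\big).
\end{equation}

\medskip\noindent\textbf{Step 4: Integrating.}
We claim that
\begin{equation}\label{eq:top}
(\alpha-\gamma\sigma_0)_+-\beta\le2.5\,\theta-0.345\,\pi.
\end{equation}
As $\beta\ge\pi$, we may assume that $\alpha>\gamma\sigma_0$ and $0.4\alpha>\theta$. Let $w^*\in(\theta,1)$ satisfy $a(w^*)=0.4\alpha$, and let $\Lambda=\ln(1/w^*)$. By~\eqref{eq:ode}, the substitution $j=1-a(w)/\alpha$, and the Cauchy--Schwarz inequality,
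\[
\Lambda=\int_{w^*}^1\frac{\diff w}w\ge\alpha\int_0^{0.6}\frac{\diff j}{\beta-\pi j}
\ge\frac{\alpha\big(\int_0^{0.6}(1+j)\diff j\big)^2}{\int_0^{0.6}(1+j)^2(\beta-\pi j)\diff j}
=\frac{0.6084\,\alpha}{1.032\,\beta-0.3564\,\pi}.
\]
Thus $\beta\ge0.345\pi+0.589\alpha/\Lambda$. We also have $0.4\alpha=a(w^*)\le\theta+\sigma_0\e^{-\Lambda}$. Therefore
\[
\alpha-\beta+0.345\pi\le\alpha\Big(1-\frac{0.589}\Lambda\Big)_+\le2.5\,\theta+2.5\,\sigma_0\,\e^{-\Lambda}\Big(1-\frac{0.589}\Lambda\Big)_+.
\]
The function $\e^{-\Lambda}(1-0.589/\Lambda)$ is largest where $\Lambda^2=0.589(\Lambda+1)$, that is, at $\Lambda=1.1165\ldots$. Its value there is $0.1546\ldots<\gamma/2.5$, which proves~\eqref{eq:top}.

By~\eqref{eq:joint} and~\eqref{eq:top}, Alice earns at most
\[
\gamma\mu\big(0.655+\ln(1/\mu)\big)+3.5\,\theta\le\gamma\e^{-0.345}+3.5\,\theta<0.2745.\qedhere
\]
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusion}

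Commitment and lotteries give the leader a constant share of the monopoly revenue for every value distribution, and more than a quarter under the standard regularity conditions. The follower's lotteries matter as well. Alice can always obtain $1/\e$ against a follower who posts prices~\cite{LS25}, but an unrestricted follower can hold her below $0.275$.

The most immediate open question is whether $1/4$ can be guaranteed for all distributions. Lemma~\ref{lem:key} leaves room for improvement, because it ignores the fact that a buyer who visits Bob first will pay only $a(v)$, rather than $v$, for a unit. For regular distributions, it would be good to have a sizeable explicit value of $\varepsilon_0$, and an upper bound below the known-value optimum of~\cite{BGLS26}. Finally, all our mechanisms lead Bob to post a price. With a known value this is optimal for Alice~\cite{BGLS26}. With a private value, can she ever do better by inducing him to sell lotteries?

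\end{document}
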